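\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Finding an even hole in a signed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm that finds a shortest even hole in a signed graph, and we show that odd-signable graphs can be recognized in polynomial time.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A {\em hole} is an induced cycle with at least four vertices. A {\em signing} of $G$ is a map $\sigma:E(G)\to\mathbb{Z}_2$, and the pair $(G,\sigma)$ is a {\em signed graph}. The {\em sign} $\sigma(F)$ of a subgraph $F$ is the sum of the signs of its edges, and $F$ is {\em even} or {\em odd} according as its sign is $0$ or $1$. If every edge has sign $1$, these words have their usual meaning. A graph is {\em odd-signable} if some signing makes all its induced cycles odd, triangles included.

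In 1999, Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c~\cite{capfree} extended the problem of testing for a hole of given parity to signed graphs. From a theorem of Truemper~\cite{truemper} they deduced that a graph is odd-signable if and only if it has no induced theta, prism or even wheel, and they gave a polynomial-time recognition algorithm for the cap-free case. Odd-signable graphs with no hole of length four have since become a standard setting for work on even holes. As far as we know, however, both recognizing odd-signable graphs in general and testing a signed graph for an even hole have remained open. Zaslavsky's problem collection~\cite[Section 4, Question 6]{zaslavsky} asks for a characterization of the signed graphs with no even hole.

We solve both algorithmic problems.

\begin{thm}\label{main}
The following can be done deterministically:
\begin{description}
\item[Input:] A signed graph $(G,\sigma)$.
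\item[Output:] An even hole with as few vertices as possible, or a report that there is no even hole.
\item[Running time:] $O(|G|^{317})$.
\end{description}
\end{thm}

\begin{thm}\label{signable}
One can decide in time $O(|G|^{317})$ whether a graph $G$ is odd-signable. More generally, given prescribed signs for any set of edges and triangles of $G$, one can decide in the same time whether some signing respects them and makes every hole odd.
\end{thm}

Both follow from a stronger statement: the holes that need to be examined can be chosen without knowing the signing.

\begin{thm}\label{list}
Given a graph $G$, one can compute in time $O(|G|^{317})$ a list of $O(|G|^{313})$ holes of $G$ such that, for every signing of $G$ with an even hole, the list contains a shortest even hole.
\end{thm}

The exponents are large, because we have preferred short proofs to small constants. The closest earlier results are these:
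\begin{itemize}
\item Odd-signability can be tested in polynomial time for triangle-free graphs~\cite{trianglefree} and for cap-free graphs~\cite{capfree}; see also~\cite{cameron}.
\item For unsigned graphs, the first polynomial-time test for an even hole is in~\cite{cckv}, and others are in~\cite{cks,dasilva,changlu,llt}. Cheong and Lu~\cite{cheonglu} showed how to find a shortest even hole, and Cook and Seymour~\cite{longeven} how to detect an even hole of length at least a given constant.
\item Chudnovsky and Kapadia~\cite{kapadia} gave a polynomial-time test for whether a graph contains a theta or a prism. Testing for a prism alone is NP-complete~\cite{maffray}.
\end{itemize}

Subdividing edges does not reduce the signed problem to the unsigned one, since a subdivided chord is no longer a chord. Also, several facts used for unsigned graphs fail. A signed graph with no even hole may have holes of length four. It may even contain a prism, if the two triangles of the prism have different signs.

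Our method is as follows. Let $C$ be a shortest even hole, with ties broken by a fixed rule. A vertex outside $C$ is {\em major} if its neighbours in $C$ do not all lie in one three-vertex path of $C$.
\begin{itemize}
\item We show that $C$ cannot have three well-separated shortcuts. It follows that, by guessing at most two shortest paths and deleting vertices near them, we can destroy all the shortcuts that concern us.
\item We deduce that, in an induced subgraph with no major vertex, every path of $C$ can be rebuilt from a bounded number of shortest paths.
\item We apply this twice. The first application finds a path of $C$ whose neighbours include all the major vertices. After deleting these neighbours, the second application finds $C$.
\end{itemize}

Removing the major vertices in this way is called ``cleaning'', and goes back to Conforti and Rao~\cite{rao}. The device in the last step is to choose a major vertex with a longest gap, recover that gap by shortest paths, and delete its neighbours. This is due to Chudnovsky, Scott, Seymour and Spirkl~\cite{odd}, and is also used by Chudnovsky, Scott and Seymour~\cite{longodd}. Comparing the paths of $C$ between two major vertices, as in \ref{pair}, is done in~\cite{cks,longodd}, and guessing a shortcut is done in~\cite{cks}. The new ingredients are the bound on separated shortcuts in \ref{three} and the approximate distance estimate \ref{distance}. Because of them we need no decomposition theorem, and no preliminary search for thetas, prisms or similar configurations.

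Sections 2, 3 and 4 carry out the three steps, and section 5 assembles them. We remark that one should not expect to be able to prescribe a vertex of the hole: testing for a hole of given parity through a given vertex is NP-complete, already for unsigned graphs~\cite{bienstock}.

\section{Bypasses and jumps}

The {\em length} of a path or cycle is its number of edges, and $P^*$ is the set of internal vertices of a path $P$. For $X\subseteq V(G)$, let $N[X]$ be the set of vertices of $G$ that are in $X$ or have a neighbour in $X$. Two vertex sets, or subgraphs, are {\em anticomplete} if they have no common vertex and no edge joins them. Distance in a cycle $C$ is denoted by $d_C$.

We break ties as in~\cite{longeven}. Number the edges $e_1,e_2,\ldots$, and give $e_i$ weight $1+2^{-i}$. Different edge sets then have different weights, and a set with fewer edges is always lighter. A {\em geodesic} of an induced subgraph $H$ is a path that is the lightest path of $H$ between its ends. Geodesics are shortest paths, and so are induced. Their subpaths are geodesics, and so is every path of $H$ of length zero or one. The weights have $O(|G|^2)$ bits, so the geodesic with given ends can be found in time $O(|G|^4)$.

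If $(G,\sigma)$ has an even hole and its lightest even hole $C$ has length at least $200$, we call $C$ the {\em target}. Every hole lighter than the target is odd. Changing the signs of all edges at a vertex preserves the sign of every cycle. Since $C$ is even, we may therefore assume in the proofs that every edge of $C$ has sign $0$.

A {\em bypass} is a pair $(B,I)$ such that
\begin{itemize}
\item $I$ is a path of $C$ with $V(I)\ne V(C)$;
\item $B$ is an induced path of $G$ with the same ends as $I$, and is lighter than $I$; and
\item $B^*$ is anticomplete to $V(C)\setminus V(I)$.
\end{itemize}
Note that $B^*$ may meet $I^*$.

\begin{thm}\label{two}
Let $C$ be the target. There do not exist bypasses $(B_1,I_1)$, $(B_2,I_2)$ such that $I_1,I_2$ are vertex-disjoint and $B_1^*,B_2^*$ are anticomplete.
\end{thm}
\Proof
Suppose they exist. Let $C_i$ be obtained from $C$ by replacing $I_i$ with $B_i$, and let $C_{12}$ be obtained by making both replacements. All three are holes lighter than $C$, and so are odd. But
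$$\sigma(C)+\sigma(C_{12})=\sigma(C_1)+\sigma(C_2),$$
and so $C$ is odd, a contradiction. This proves \ref{two}.~\bbox

Let $R$ be an induced path of $G\setminus V(C)$, with ends $r,r'$ (possibly equal). Suppose that $U,U'$ are vertex-disjoint paths of $C$, each with at most three vertices, such that
\begin{itemize}
\item $r$ is adjacent to both ends of $U$, and $r'$ to both ends of $U'$; and
\item every edge between $R$ and $C$ joins $r$ to $U$, or $r'$ to $U'$.
\end{itemize}
We call $U,U'$ the {\em feet}. The edges of $C$ not in the feet form two paths between $U$ and $U'$, called the {\em sides}. Each side, together with $R$ and the two edges joining their ends, forms a {\em side cycle}. We say that $R$ is a {\em jump} if both side cycles are shorter than $C$ and $|R|+1<|C|/4$. In that case the ends of a side of length at least two are nonadjacent, and so its side cycle is a hole, necessarily odd.

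Two jumps are {\em independent} if they are anticomplete and each foot of one is anticomplete to each foot of the other.

\begin{thm}\label{three}
Let $C$ be the target. Then no three jumps are pairwise independent.
\end{thm}
\Proof
Suppose that $R_1,R_2,R_3$ are pairwise independent jumps. Each foot of one of them lies in the interior of a side of each of the others.

\claim{1}{For $i\ne j$, the two feet of $R_j$ lie in different sides of $R_i$.}
Suppose that both lie in the side $A_i$ of $R_i$. Then both feet of $R_i$ lie in one side $A_j$ of $R_j$. For $h\in\{i,j\}$, let $I_h$ be the path formed by the edges of $C$ not in $A_h$, and let $B_h$ be the path with the same ends and with interior $V(R_h)$. Since side cycles are shorter than $C$, each $(B_h,I_h)$ is a bypass. Moreover $I_i,I_j$ are vertex-disjoint, contrary to \ref{two}. This proves (1).

\medskip
By (1), all six side cycles are odd holes. If $U$ is a foot with ends $u,v$, and $r$ is the corresponding end of its jump, put $\tau(U)=\sigma(ru)+\sigma(rv)$. For a jump with feet $U,U'$, the signs of its two side cycles sum to $\tau(U)+\tau(U')$. Hence $\tau(U)=\tau(U')$, and we call this common value the {\em type} of the jump. We may assume that $R_1,R_2$ have the same type $t$.

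Orient $C$, and let the feet of $R_1,R_2$ be $U_1,U_2,U_1',U_2'$ in cyclic order, where $U_i,U_i'$ belong to $R_i$. Let $F_1,F_2,F_3,F_4$ be the paths of $C$ between consecutive feet, starting with the one from $U_1$ to $U_2$. By independence, each has length at least two. Consequently $V(R_1\cup R_2\cup F_1\cup F_3)$ induces a hole $Z$, and $V(R_1\cup R_2\cup F_2\cup F_4)$ induces a hole $Z'$.

\claim{2}{$Z$ and $Z'$ are even.}
The path through $R_1$ from the last vertex of $U_1$ to the first vertex of $U_1'$ has sign $1$, since adding a side to it gives a side cycle. The hole $Z$ instead uses the path through $R_1$ between the last vertices of $U_1$ and $U_1'$, which therefore has sign $1+t$. It also uses the path through $R_2$ between the first vertices of $U_2$ and $U_2'$, which likewise has sign $1+t$. All its other edges belong to $C$, and so $Z$ is even. The same argument, with ``first'' and ``last'' exchanged, applies to $Z'$. This proves (2).

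\medskip
But
$$|Z|+|Z'|\le |C|+2(|R_1|+1)+2(|R_2|+1)<2|C|,$$
and so one of $Z,Z'$ is an even hole shorter than $C$, a contradiction. This proves \ref{three}.~\bbox

Next we put this in a form that an algorithm can use. For $c\in V(C)$, let $K(c)$ be the set of vertices outside $C$ that have a neighbour $v\in V(C)$ with $d_C(c,v)\le 2$. If $W$ is the seven-vertex path of $C$ with middle vertex $c$, then $K(c)=N[W^*]\setminus V(W)$.

Let $H$ be an induced subgraph of $G$. To {\em trim} $H$ means to choose a geodesic $R$ of $H$ and two seven-vertex paths $W,W'$ of $G$, and to delete from $H$ the vertices in
$$N[V(R)\cup W^*\cup W'^*]\setminus V(W\cup W').$$
A {\em reduction} of $H$ is a graph obtained from $H$ by trimming at most twice in succession. There are $O(|G|^{16})$ ways to trim, and so $O(|G|^{32})$ reductions. They do not depend on the signing.

\begin{thm}\label{reduce}
Let $C$ be the target, and let $H$ be an induced subgraph of $G$. Then $H$ has a reduction $H'$ that contains $V(H)\cap V(C)$, such that no geodesic of $H'$ is a jump.
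\end{thm}
\Proof
Suppose that some geodesic $R$ of $H$ is a jump. Choose $c,c'\in V(C)$ such that one foot lies within distance one of $c$ in $C$, and the other within distance one of $c'$. Trim $H$ using $R$ and the seven-vertex paths of $C$ with middle vertices $c,c'$. The vertices deleted are those in
$$(N[V(R)]\setminus V(C))\cup K(c)\cup K(c'),$$
and none of them belongs to $C$.

Any jump contained in the remaining graph is anticomplete to $R$. The ends of its feet have distance at least three from $c$ and $c'$ in $C$, and hence so do all vertices of its feet. Thus it is independent of $R$. Repeat this step as long as some geodesic of the current graph is a jump. The jumps used are pairwise independent, so by \ref{three} there are at most two steps. This proves \ref{reduce}.~\bbox

\section{Rebuilding a path of the hole}

Let $C$ be the target. An induced subgraph $H$ of $G$ is {\em smooth} if it contains no major vertex and none of its geodesics is a jump. We do not require that $H$ contains all of $C$.

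Let $H$ be smooth. A vertex $q$ of $H$ is a {\em contact} if $q\in N[V(C)]$. For each contact $q$, choose a {\em position} $p(q)\in V(C)$ such that every vertex of $C$ equal or adjacent to $q$ is within distance one of $p(q)$ in $C$. This is possible because $q$ is not major. If $q\in V(C)$, then $p(q)=q$.

A path of $H$ may run alongside $C$ and be shorter than the part of $C$ that it follows. We show first that it cannot gain much.

\begin{thm}\label{distance}
Let $C$ be the target, let $H$ be smooth, and let $Q$ be a geodesic of $H$ of length $m\le |C|/5+1$ whose ends $q,q'$ are contacts. Then $d_C(p(q),p(q'))\le m+20$.
\end{thm}
\Proof
Let $q_0,\ldots,q_s$ be the contacts of $Q$ in order, and let $t_h$ be the distance along $Q$ from $q_0$ to $q_h$.

\claim{1}{$d_C(p(q_h),p(q_{h+1}))\le t_{h+1}-t_h+4$ for $0\le h<s$.}
If one of $q_h,q_{h+1}$ belongs to $C$, then they are adjacent, and their positions have distance at most one. Otherwise, let $R$ be the subpath of $Q$ between them, of length $\ell$ say. It is disjoint from $C$, and $R^*$ is anticomplete to $C$. Suppose that the two positions have distance at least $\ell+5$. Take as feet the shortest paths of $C$ containing the neighbours of $q_h$ and of $q_{h+1}$ respectively. Both sides have length at least $\ell+3$, and so both side cycles are shorter than $C$. Also $|R|+1\le |C|/5+3<|C|/4$. Thus the geodesic $R$ is a jump, a contradiction. This proves (1).

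\medskip
Identify $V(C)$, in order, with the integers modulo $|C|$. By (1), we may choose integers $p_h$ representing $p(q_h)$ such that $|p_{h+1}-p_h|\le t_{h+1}-t_h+4$ for each $h$. It suffices to show that $|p_j-p_i|\le t_j-t_i+20$ for all $i<j$.

Suppose not. By passing to a subpath, we may assume that $(0,s)$ is the only pair for which this fails. By reversing the numbering of $C$ if necessary, we may assume that $p_s-p_0\ge t_s-t_0+21$. Any two of the numbers $p_h$ differ by at most $|C|/5+25$. Hence all vertices of $C$ in $N[V(Q)]$ lie in a path of $C$ of length at most $|C|/5+27$, and we regard this path as an interval of integers.

Put $f_h=p_h-t_h$. Then $f_{h+1}\le f_h+4$ for each $h$, and $f_s\ge f_0+21$. Choose $i$ minimum with $f_i\ge f_0+5$, and $j$ maximum with $f_j\le f_s-5$. It follows that
$$f_h\le f_0+8\ \text{ for } h\le i,\qquad f_h\ge f_s-8\ge f_0+13\ \text{ for } h\ge j.$$
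Since $f_{i+1}\le f_0+12$, we have $j\ge i+2$. Let $Q_1$ be the subpath of $Q$ from $q_0$ to $q_i$, and $Q_2$ the subpath from $q_j$ to $q_s$. They are anticomplete, because $Q$ is induced. For $k=1,2$, let $I_k$ be the smallest interval containing $V(C)\cap N[V(Q_k)]$. If $h\le i$ and $h'\ge j$, then $p_{h'}-p_h\ge 5+t_j-t_i\ge 7$, and so $I_1,I_2$ are disjoint.

The length of $I_1$ is at least $p_i-p_0-2\ge t_i-t_0+3$. Its ends are not in $Q_1$, since if a vertex of $C$ is in $Q_1$ then both its neighbours in $C$ are in $I_1$. Thus each end of $I_1$ has a neighbour in $Q_1$, and the two ends are joined by an induced path $B_1$ with interior in $V(Q_1)$. This path has length at most $t_i-t_0+2$, and so $(B_1,I_1)$ is a bypass. In the same way, since $p_s-p_j\ge t_s-t_j+5$, there is a bypass $(B_2,I_2)$ with $B_2^*\subseteq V(Q_2)$. This contradicts \ref{two}, and so proves \ref{distance}.~\bbox

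A path of $C$ is {\em faulty} in $H$ if it is contained in $H$, has length at most $|C|/10$, and is not a geodesic of $H$.

\begin{thm}\label{faulty}
Let $C$ be the target and let $H$ be smooth. Then any two faulty paths have distance at most $42$ in $C$.
\end{thm}
\Proof
Suppose that $S_1,S_2$ are faulty, and have distance at least $43$. For $i=1,2$, let $s_i$ be the length of $S_i$, and let $Q_i$ be the geodesic of $H$ with the same ends. Thus $Q_i$ is lighter than $S_i$, and has length at most $s_i$. Let $I_i$ be the path of $C$ obtained by extending $S_i$ by $21$ edges at each end. Then $I_1,I_2$ are vertex-disjoint.

\claim{1}{$Q_i$ is anticomplete to $V(C)\setminus V(I_i)$, for $i=1,2$.}
Let $u,v$ be the ends of $S_i$, and let $q$ be a contact in $Q_i$. Applying \ref{distance} to the two subpaths of $Q_i$ from $q$ to its ends gives
$$d_C(u,p(q))+d_C(p(q),v)\le s_i+40.$$
If $p(q)$ has distance $\delta>0$ from $S_i$ in $C$, then the left side equals $\min(s_i+2\delta,|C|-s_i)$. Since $|C|-s_i>s_i+40$, it follows that $\delta\le 20$. So every vertex of $C$ equal or adjacent to $q$ lies in $I_i$. This proves (1).

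\claim{2}{$Q_1,Q_2$ are anticomplete.}
Let the two paths of $C$ between $S_1$ and $S_2$ have lengths $g\le g'$, and let $u,v$ be the ends of the second. Then $g\ge 43$ and $g'\ge 2|C|/5\ge s_1+s_2+40$, and so
$$d_C(u,v)=\min(g',s_1+s_2+g)\ge s_1+s_2+40.$$
If $Q_1,Q_2$ are not anticomplete, then $H$ has a geodesic between $u,v$ of length at most $s_1+s_2+1\le |C|/5+1$, contrary to \ref{distance}. This proves (2).

\medskip
Let $B_i$ be the lightest path between the ends of $I_i$ in the subgraph induced on $V(I_i\cup Q_i)$. It is induced, and it is lighter than $I_i$ because $Q_i$ is lighter than $S_i$. Since $B_i^*\subseteq I_i^*\cup V(Q_i)$, (1) implies that $(B_i,I_i)$ is a bypass. By (1) and (2), the sets $B_1^*,B_2^*$ are anticomplete, contrary to \ref{two}. This proves \ref{faulty}.~\bbox

\begin{thm}\label{hundred}
Let $C$ be the target and let $H$ be smooth. Then every path $P$ of $C$ contained in $H$ is a concatenation of at most $100$ geodesics of $H$.
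\end{thm}
\Proof
Let $k=\lfloor |C|/10\rfloor$; then $|C|<11k$. If $P$ has no faulty subpath, divide it into at most eleven paths of length at most $k$. Otherwise, let $S$ be a minimal faulty subpath of $P$. By minimality, $S$ is a concatenation of two geodesics. At most $86$ other edges of $P$ have an end within distance $42$ of $S$ in $C$, and each of these edges is a geodesic. The remaining edges of $P$ form at most two paths, which can be divided into a total of at most twelve paths of length at most $k$. These are geodesics, by \ref{faulty}. Since $2+86+12=100$, this proves \ref{hundred}.~\bbox

We obtain the subroutine that will be used twice.

\begin{thm}\label{paths}
The following can be done deterministically:
\begin{description}
\item[Input:] A graph $G$ and an induced subgraph $H$.
\item[Output:] A list $\mathcal{P}(H)$ of $O(|G|^{133})$ paths with the following property. For every signing of $G$ with a target $C$, if $H$ contains no major vertex, then every path of $C$ contained in $H$ belongs to $\mathcal{P}(H)$.
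\item[Running time:] $O(|G|^{137})$.
\end{description}
\end{thm}
\Proof
For each reduction $H'$ of $H$, and each sequence of $101$ vertices of $H'$ (not necessarily distinct), compute the geodesics of $H'$ between consecutive terms. If they all exist and their concatenation is a path, put it in the list. There are $O(|G|^{32+101})$ choices, and each takes time $O(|G|^4)$.

If $H$ contains no major vertex, then the reduction given by \ref{reduce} is smooth and contains $V(H)\cap V(C)$. So the list has the required property, by \ref{hundred}. This proves \ref{paths}.~\bbox

\section{Major vertices}

Let $C$ be the target, and let $x$ be major. An {\em $x$-gap} is a path of $C$ of length at least two whose ends are adjacent to $x$ and whose internal vertices are not. Let $D$ be an $x$-gap, with ends $a,b$. The other path of $C$ between $a,b$ contains all neighbours of $x$ in $C$, and so has length at least three. Thus adding $x$ to $D$ gives a hole shorter than $C$, and therefore
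$$\sigma(xa)+\sigma(xb)=1. \eqno(*)$$

A major vertex is {\em narrow} if its set of neighbours in $C$ is the union of two disjoint sets, each consisting of one vertex or of two adjacent vertices. A narrow vertex is a one-vertex jump, with these two sets as its feet: each of its side cycles either is a triangle or comes from a gap, and so is shorter than $C$. Hence \ref{reduce} disposes of narrow vertices. The next result deals with the others.

\begin{thm}\label{pair}
Let $C$ be the target, let $x$ be a major vertex that is not narrow, and let $D$ be an $x$-gap with ends $a,b$. Let $y$ be a major vertex that has a neighbour in $D$ and does not belong to $N[\{x\}]\cup K(a)\cup K(b)$. Then $y$ is narrow.
\end{thm}
\Proof
A {\em link} is a minimal path of $C$ containing both a neighbour of $x$ and a neighbour of $y$. Adding $x,y$ to a link $L$ gives a path between $x$ and $y$; let $\lambda(L)$ be its sign.

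\claim{1}{If $L,L'$ are anticomplete links, and at least three vertices of $C$ belong to neither, then $\lambda(L)\ne\lambda(L')$.}
The set $V(L\cup L')\cup\{x,y\}$ induces a hole shorter than $C$, with sign $\lambda(L)+\lambda(L')$. This proves (1).

\medskip
Let $D'$ be the other path of $C$ between $a,b$. Let $E$ be obtained from $D'$ by deleting its first two and last two vertices. Then $E$ is anticomplete to $D$, and it contains a neighbour of $x$ because $x$ is not narrow. Recall that $y$ has no neighbour within distance two of $a$ or $b$ in $C$. In particular, all its neighbours in $D'$ belong to $E$.

Let $u,v$ be the neighbours of $y$ in $D$ that are closest along $D$ to $a,b$ respectively. Let $L_1$ be the subpath of $D$ between $a,u$, and $L_2$ the subpath between $b,v$. Both are links.

\claim{2}{$y$ has a neighbour in $E$; $\lambda(L_1)=\lambda(L_2)$; and $u,v$ are equal or adjacent.}
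If $u,v$ are distinct and nonadjacent, then $L_1,L_2$ are anticomplete, and they omit a vertex of $D$ and at least two vertices of $D'$. So by (1), the second assertion implies the third.

Suppose that $y$ has no neighbour in $E$. Then all its neighbours in $C$ lie in the subpath of $D$ between $u,v$, which therefore has length at least three. The other path of $C$ between $u,v$ is a $y$-gap. By $(*)$, applied to this gap and to $D$,
$$\lambda(L_1)+\lambda(L_2)=\sigma(xa)+\sigma(xb)+\sigma(yu)+\sigma(yv)=0.$$
But then $u,v$ are equal or adjacent, a contradiction.

Thus $y$ has a neighbour in $E$, and so $E$ includes a link $L_0$. This is anticomplete to $L_1$, and $L_0\cup L_1$ omits $b$ and both its neighbours in $C$. Hence $\lambda(L_0)\ne\lambda(L_1)$ by (1). Similarly $\lambda(L_0)\ne\lambda(L_2)$, and so $\lambda(L_1)=\lambda(L_2)$. This proves (2).

\medskip
Let $u',v'$ be the neighbours of $y$ in $D'$ that are closest along $D'$ to $a,b$ respectively. The subpath of $D'$ between $a,u'$ includes a link $L_3$, and the subpath between $b,v'$ includes a link $L_4$. At least two vertices of $D$ lie strictly between $a$ and $v$, and at least two vertices of $D'$ lie strictly between $u'$ and $b$. So (1) applies to $L_2,L_3$, giving $\lambda(L_3)\ne\lambda(L_2)$. Similarly $\lambda(L_4)\ne\lambda(L_1)$, and therefore $\lambda(L_3)=\lambda(L_4)$ by (2).

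The links $L_3,L_4$ omit $D^*$, which has at least five vertices. By (1) they are not anticomplete, and so $u',v'$ are equal or adjacent. Thus the set of neighbours of $y$ in $C$ is $\{u,v\}\cup\{u',v'\}$, and $y$ is narrow. This proves \ref{pair}.~\bbox

Now we can clean the target.

\begin{thm}\label{clean}
The following can be done deterministically:
\begin{description}
\item[Input:] A graph $G$.
\item[Output:] A list of $O(|G|^{180})$ induced subgraphs of $G$ such that, for every signing of $G$ with a target $C$, some member of the list contains $C$ and contains no major vertex.
\item[Running time:] $O(|G|^{184})$.
\end{description}
\end{thm}
\Proof
For each reduction $G_0$ of $G$, and each pair $W_1,W_2$ of seven-vertex paths of $G$, do the following.
\begin{itemize}
\item Let $K=N[W_1^*\cup W_2^*]\setminus V(W_1\cup W_2)$, and put $G_0\setminus K$ in the list.
\item For each vertex $x$, let $H=G_0\setminus(K\cup N[\{x\}])$, and compute $\mathcal{P}(H)$ by \ref{paths}. For each $P\in\mathcal{P}(H)$, let
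$$Y=N[V(P)\cup W_1^*\cup W_2^*]\setminus V(P\cup W_1\cup W_2),$$
and put $G_0\setminus Y$ in the list.
\end{itemize}
There are $O(|G|^{32+14+1})$ calls to \ref{paths}, and so the size of the list and the running time are as stated.

Now fix a signing with a target $C$. By \ref{reduce}, some reduction $G_0$ of $G$ contains $C$ and has no geodesic that is a jump. In particular, $G_0$ contains no narrow vertex.

Suppose first that no major vertex of $G_0$ has a gap. Then every major vertex of $G_0$ is adjacent to all of $C$. When $W_1,W_2$ are paths of $C$, the graph $G_0\setminus K$ is as required.

Otherwise, choose a major vertex $x$ of $G_0$ and an $x$-gap $D$, with $D$ as long as possible. Every major vertex $y$ of $G_0$ has a neighbour in $D$, since otherwise $D$ would lie in the interior of a $y$-gap. Let $a,b$ be the ends of $D$, and let $W_1,W_2$ be the seven-vertex paths of $C$ with middle vertices $a,b$. Then $K=K(a)\cup K(b)$.

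By \ref{pair}, any major vertex of the corresponding graph $H$ would be narrow, and so $H$ has no major vertex. Also $H$ contains $D^*$. Hence the path $P$ of $C$ with vertex set $D^*$ belongs to $\mathcal{P}(H)$. For this choice of $P$, the set $Y$ is disjoint from $V(C)$, and it contains every vertex outside $C$ with a neighbour in $D$. Thus $G_0\setminus Y$ contains $C$ and contains no major vertex. This proves \ref{clean}.~\bbox

\section{The algorithm}

It remains to combine the last two sections. We begin with \ref{list}, in the following form.

\begin{thm}\label{list2}
The following can be done deterministically:
\begin{description}
\item[Input:] A graph $G$.
\item[Output:] A list $\mathcal{C}$ of $O(|G|^{313})$ holes of $G$ that contains the lightest even hole of every signing of $G$ that has an even hole.
\item[Running time:] $O(|G|^{317})$.
\end{description}
\end{thm}
\Proof
First put in $\mathcal{C}$ all holes of length less than $200$, found by exhaustive search. Then apply \ref{clean}, and compute $\mathcal{P}(H)$ for each graph $H$ that it returns. Whenever the vertex set of a path in $\mathcal{P}(H)$ induces a hole, add that hole to $\mathcal{C}$. The bounds on size and time follow from \ref{paths} and \ref{clean}.

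Let $C$ be the lightest even hole of some signing. If $|C|<200$, then $C\in\mathcal{C}$. If not, then $C$ is the target, and some graph $H$ returned by \ref{clean} contains $C$ and no major vertex. The path obtained from $C$ by deleting one edge belongs to $\mathcal{P}(H)$, and so again $C\in\mathcal{C}$. This proves \ref{list2}.~\bbox

The lightest even hole is a shortest even hole, so \ref{list} follows. For \ref{main}, compute $\mathcal{C}$ and return a shortest even member of it, or report that there is no even hole if all its members are odd.

\bigskip
\noindent{\bf Proof of \ref{signable}.}\ \
By \ref{list2}, a signing makes every hole of $G$ odd if and only if it satisfies the equations
$$\sum_{e\in E(Z)}\sigma(e)=1\qquad(Z\in\mathcal{C})$$
over $\mathbb{Z}_2$. Add one equation for each edge or triangle whose sign is prescribed. To test odd-signability, prescribe sign $1$ for every triangle. We obtain $O(|G|^{313})$ linear equations in at most $|G|^2$ unknowns, and Gaussian elimination decides whether they have a solution in time $O(|G|^{317})$. This proves \ref{signable}.~\bbox

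\end{document}
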